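\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\supe}{\supseteq}
\newcommand{\es}{\emptyset}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cl}{{\rm cl}}
\newcommand{\MA}{\ensuremath{{\rm MA}_{\rm ctbl}}}

\title{Orthogonality axioms for uncountable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
On countable sets, the maximality axiom for infinite matroids can be replaced by the orthogonality axioms of Bowler and Carmesin. It has been open whether countability is needed. Assuming the Continuum Hypothesis, or just Martin's Axiom for countable posets, we show that it is: there is a system of size~$\aleph_1$ that satisfies these axioms, has only countable circuits, and has no base. If the cocircuits are countable too, the axioms suffice on every ground set, in ZFC.
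\end{abstract}

\section*{Introduction}

Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{BDKPW} proved that five systems of axioms, for independent sets, bases, closure, circuits and rank, all describe one class of infinite matroids, and that this class is closed under duality. Each of the five systems contains the following requirement:
\begin{itemize}
\item[(M)] Every independent subset of a set $X$ extends to a maximal independent subset of~$X$.
\end{itemize}
In applications (M) tends to be the axiom that is hardest to check, so one would like to have a system without it.

The strongest result in this direction is due to Bowler and Carmesin~\cite{BC}. Their \emph{orthogonality axioms}, modelled on those of Minty~\cite{Minty}, only ever ask for a single circuit or cocircuit through a single element. They characterize the matroids on countable ground sets. Whether they do so on all ground sets is left open in \cite[Section~5]{BDKPW}, and is Problem~1.1 in the list~\cite{OP}. Constructions of uncountable matroids, such as those in \cite{BCtrees,Carmesin}, have therefore had to do without this characterization.

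We show that the characterization cannot be extended to all ground sets. Assuming Martin's Axiom for countable posets, we construct circuits and cocircuits on a set of size~$\aleph_1$ that satisfy the orthogonality axioms and for which there is no maximal independent set at all. Every circuit is countable, and every countable minor is a matroid. In the other direction we prove, in ZFC, that the characterization does extend to ground sets of any size as long as both the circuits and the cocircuits are countable. Our example shows that `both' is needed.

Two things are not achieved here. We do not know whether there is a counterexample in ZFC alone. And since our example has a circuit and a cocircuit with infinite intersection, the tame case of the problem remains open.

The example lives on an Aronszajn tree. Every uncountable set will be dependent, while no countable set will be spanning; this rules out bases. Cocircuits exist nonetheless, because every uncountable set will span the entire tree above some node, and contracting that part of the tree leaves a matroid. The difficulty is to construct these contractions, and the restrictions to countable initial parts of the tree, so that they fit together. At each step we need a matroid of which infinitely many restrictions and contractions may already be prescribed.

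We find it by inserting mutually incomparable sets into all intervals of subsets that need one. This method was introduced by Bowler and Geschke~\cite{BG} for uniform matroids. Gollin and Jo\'o~\cite{GJ} adapted it to truncations of finitary matroids, and our requirements (6) and~(7) in Section~\ref{complete} are descendants of their dense sets. Our notion of density compares the sizes of initial parts of a set with a fixed sequence by means of an upper limit. Counts of this kind are used in~\cite{OpenAI} to construct uniform matroids in ZFC.

Section~\ref{axioms} lists the axioms and states our results. The positive result is proved in Section~\ref{countable}. In Section~\ref{tree} we describe the matroids we need and set up their inductive construction. The tools for the induction step are developed in Sections \ref{basics} and~\ref{index}, and the step is completed in Section~\ref{step}. In Section~\ref{nonmatroid} we assemble the counterexample.

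Matroids are always meant in the sense of~\cite{BDKPW}, whose basic theory we use freely. We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\sm\{x\}$. Ranks, nullities and the sizes in our formulas take values in $\N\cup\{\infty\}$. Limit ordinals are non-zero and countable.

\section{The orthogonality axioms}\label{axioms}

Two sets $\C,\D\sub 2^E$ satisfy the \emph{orthogonality axioms} if the following hold.
\begin{itemize}\itemsep=0pt
\item[(C1)] $\es\notin\C$.
\item[(C2)] The members of $\C$ are pairwise incomparable under inclusion.
\item[(O1)] No $C\in\C$ meets any $D\in\D$ in exactly one element.
\item[(O2)] If $P\sub E$ and $e\in E\sm P$, there is a $C\in\C$ with $e\in C\sub P+e$ or a $D\in\D$ with $e\in D\sub E\sm P$.
\item[(O3)] If $e\in C\in\C$ and $X\sub E$, the set $\{\,C'\sm X\mid C'\in\C,\ e\in C'\sub X\cup C\,\}$ has a minimal element.
\item[] The statements (C1$^*$), (C2$^*$) and (O3$^*$), with $\D$ in place of~$\C$, hold too.
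\end{itemize}

\begin{theorem}[Bowler and Carmesin~\cite{BC}]\label{BCthm}
If $E$ is countable, then $\C$ and $\D$ are the sets of circuits and cocircuits of a matroid on $E$ if and only if they satisfy the orthogonality axioms.
\end{theorem}

Our first result removes the bound on the ground set.

\begin{theorem}\label{positive}
Let $\C$ and $\D$ be sets of countable subsets of an arbitrary set~$E$. If they satisfy the orthogonality axioms, they are the sets of circuits and cocircuits of a matroid on~$E$.
\end{theorem}

Let \MA\ denote the statement that, for every countable poset and every family of fewer than $2^{\aleph_0}$ dense subsets of it, some filter meets all these subsets. This follows from the Continuum Hypothesis, and also from Martin's Axiom. Here is our main result.

\begin{theorem}\label{main}
Assume \MA. There are a set $E$ of size $\aleph_1$ and sets $\C,\D\sub 2^E$ such that
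\begin{enumerate}[\rm(i)]\itemsep=0pt
\item $\C$ and $\D$ satisfy the orthogonality axioms;
\item every member of $\C$ is countable;
\item among the subsets of $E$ that contain no member of~$\C$, none is maximal.
\end{enumerate}
\end{theorem}

\noindent
By~(iii), $\C$ is not the set of circuits of a matroid. So if ZFC is consistent, it does not prove Theorem~\ref{BCthm} for ground sets of size~$\aleph_1$.

\section{Countable circuits and cocircuits}\label{countable}

In this section we prove Theorem~\ref{positive}. The extension step below follows the proof of Theorem~\ref{BCthm} in~\cite{BC}; we use it to split $E$ into countable parts.

\begin{proof}[Proof of Theorem~\ref{positive}]
Call a pair $(I,J)$ of disjoint countable sets \emph{good} if $I$ contains no member of $\C$ and $J$ none of~$\D$. A pair \emph{settles} $e$ if $e\in J$ and $e\in C\sub I+e$ for some $C\in\C$, or $e\in I$ and $e\in D\sub J+e$ for some $D\in\D$.

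Every good pair extends to a good pair that settles a given~$e$. Indeed, if $e\notin I\cup J$ then $(I+e,J)$ or $(I,J+e)$ is good, by~(O1). So by symmetry let $e\in J$. By~(O2), some $C\in\C$ satisfies $C\cap J=\{e\}$, and by (O3) we may choose it with $C\sm I$ minimal. Put $I':=I\cup (C-e)$. Suppose that $I'$ contains some $C'\in\C$, and pick $x\in C'\sm I$. By (O2) and the choice of~$C$, some $D\in\D$ contains $e$ and misses $I'-x$. Then (O1) for $C$ gives $x\in D$, so $C'\cap D=\{x\}$, a contradiction. Thus $(I',J)$ is good, and it settles~$e$.

Repeating this $\omega$ times, we find for every $e$ a pair $(I,J)$ of disjoint countable sets that settles all the elements of $S:=I\cup J$, with $e\in S$. Suppose some $C\in\C$ meets $S$ and has an element $z\notin S$. Apply (O2) to $z$ and $P:=I\cup (C\sm (S+z))$. A member of $\C$ contained in $P+z$ misses~$I$, by (O1) and since the elements of $I$ are settled. It would thus be a proper subset of~$C$. Hence some $D\in\D$ contains $z$ and misses~$P$. Since the elements of $J$ are settled, $D$ misses $J$ as well. So $C\cap D=\{z\}$, a contradiction.

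Thus no member of $\C$, and likewise none of~$\D$, meets both $S$ and $E\sm S$. So the components of the hypergraph $(E,\C\cup\D)$ are countable. Each inherits the orthogonality axioms, and so carries a matroid by Theorem~\ref{BCthm}. The direct sum of these matroids is as required.
\end{proof}

\section{Matroids on an Aronszajn tree}\label{tree}

\subsection{Closure and nullity}

By \cite[Theorem~4.2]{BDKPW}, an operator $\cl$ on $2^E$ is the closure operator of a matroid if and only if it satisfies the following axioms. It is extensive, monotone and idempotent (CL1--3). If $y\in\cl(P+x)\sm\cl(P)$ then $x\in\cl(P+y)$~(CL4). And the sets $I$ with $x\notin\cl(I-x)$ for all $x\in I$ satisfy~(M).

Given any operator~$\cl$, we say that $P$ \emph{spans} $X$ if $X\sub\cl(P)$. A set $Y$ is \emph{independent over}~$P$ if $y\notin\cl(P\cup(Y-y))$ for all $y\in Y$. It is a \emph{base of $X$ over}~$P$ if, moreover, $Y\sub X\sub\cl(P\cup Y)$. The \emph{rank} $r(X|P)$ is the supremum of the sizes of the finite subsets of $X$ that are independent over~$P$. Under (CL1--4) it is finite if and only if $P\cup Z$ spans $X$ for some finite~$Z$, and we may then take for $Z$ a base of $X$ over~$P$.

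In a matroid, bases of $X$ over $P$ always exist. The \emph{nullity} $\nu(Y|P):=|Y\sm Y'|$, where $Y'$ is a base of $Y$ over~$P$, is well defined by \cite[Lemma~3.7]{BDKPW}. We omit $P$ when it is empty. The following hold in every matroid.
\begin{itemize}\itemsep=0pt
\item[(F1)] If $K$ is independent over $P$ and $Y$ is independent over $P\cup K$, then $K\cup Y$ is independent over~$P$.
\item[(F2)] If $Y$ is independent over $P$ and $x\in\cl(P\cup Y)$, then $x\in\cl(P\cup Y')$ for $Y':=\{\,y\in Y\mid x\notin\cl(P\cup(Y-y))\,\}$.
\item[(F3)] $\nu(Y_1\cup Y_2|P)=\nu(Y_1|P)+\nu(Y_2|P\cup Y_1)$ for disjoint sets $Y_1,Y_2$.
\item[(F4)] If $Y$ and $J$ are bases of $X$ and of $A$ over~$P$, then $\nu(Y|P\cup A)=\nu(J|P\cup X)$. In particular, $\nu(Y|P\cup A)$ does not depend on the choice of~$Y$.
\end{itemize}
The first three are standard properties of contractions and fundamental circuits. In~(F4), both sides equal $|Y\cap J|+\nu(Y\cup J|P)$ by~(F3).

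\subsection{The tree}

Fix a normal Aronszajn tree~$T$; see \cite[Chapter~9]{Jech}. Thus $T$ is a rooted tree of height~$\omega_1$ whose levels and chains are countable. Every node has at least two immediate successors and has extensions on all higher levels. Nodes on limit levels are determined by their predecessors, so any two nodes $s,t$ have a meet $s\wedge t$. Note that a non-empty set of nodes that is closed under meets has a least element.

Write $h(t)$ for the height of~$t$, and put
$$V_t:=\{\,x\mid x\ge t\,\}\qquad\text{and}\qquad T_\gamma:=\{\,x\mid h(x)<\gamma\,\}.$$
A \emph{segment} is a set $S(t,\gamma):=V_t\cap T_\gamma$, where $\gamma>h(t)$ is a limit ordinal. For $s<t$, the \emph{$s$-shell of~$t$} is the set $\{\,x\mid x\wedge t=s\,\}$. The countably many shells of $t$ partition $T\sm V_t$.

For every limit ordinal $\xi$ fix a sequence $\xi_0<\xi_1<\dots$ with supremum~$\xi$. For $\gamma<\xi$ and $P\sub T$ let
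$$e^\xi_\gamma(P):=\limsup_{n\to\infty}\big(|P\cap (T_{\xi_n}\sm T_\gamma)|-n\big)\ \in\ \Z\cup\{\pm\infty\}.$$
Call $P$ \emph{dense at~$\xi$} if $e^\xi_\gamma(P)>-\infty$ for all $\gamma<\xi$. This property passes to supersets. It is not affected by changing $P$ outside $T_\xi$ or inside some $T_\gamma$ with $\gamma<\xi$, and hence not by finite changes. Each of the following implies that $P$ is dense at~$\xi$:
\begin{itemize}\itemsep=0pt
\item $P$ meets all sufficiently high levels below~$\xi$;
\item $e^\xi_\gamma(P)$ is finite for some~$\gamma$;
\item for every $\gamma<\xi$ there is a $\gamma'<\xi$ such that $P\cap(T_{\gamma'}\sm T_\gamma)$ is infinite.
\end{itemize}
By the last of these, an uncountable set is dense at all $\xi$ in some closed unbounded subset of~$\omega_1$.

\subsection{The matroids}

Theorem~\ref{main} will follow quickly from the next result.

\begin{theorem}\label{family}
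Assume \MA. There are matroids $M_\delta$ on~$T_\delta$, for all limit ordinals~$\delta$, and $Q_t$ on~$T$, for all $t\in T$, with closure operators $\cl^\delta$ and $\cl_t$ such that the following hold.
\begin{enumerate}[\rm(a)]\itemsep=0pt
\item $\cl^\delta(P)=\cl^\gamma(P)$ for all limit ordinals $\gamma<\delta$ and $P\sub T_\gamma$.
\item $\cl_t(\es)=V_t$, and $\cl_s(P)=\cl_t(P\cup V_s)$ whenever $s\le t$.
\item $\cl_t(P)\cap T_\delta=\cl^\delta(P\cup(V_t\cap T_\delta))$ for all $t$, $\delta$ and $P\sub T_\delta$.
\item Every circuit of $M_\delta$ is infinite, and its closure is a segment. Every circuit of $Q_t$ is a loop, or is a circuit of some $M_\gamma$ with $\gamma\le h(t)$, or has closure $V_s$ for some $s<t$.
\item A subset of the $s$-shell of $t$ that is dense at some $\xi>h(t)$ spans $V_s$ in~$Q_t$.
\item If $v,w\in T_\delta$ are incomparable, $P\sub T_\delta$, and both $P\cap V_v$ and $P\cap V_w$ are dense at~$\delta$, then $P$ spans $S(v\wedge w,\delta)$ in~$M_\delta$.
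\end{enumerate}
\end{theorem}

We construct these matroids by recursion on $\alpha<\omega_1$. At stage $\alpha$ we first define~$M_\alpha$, if $\alpha$ is a limit, and then $Q_\tau$ for every $\tau$ of height~$\alpha$. If $\tau$ is the root, $Q_\tau$ consists of loops. Each instance of (a)--(f) is verified as soon as the matroids it mentions exist.

\subsection{The induction step}\label{setup}

There are two kinds of step, which we treat together.
\begin{itemize}\itemsep=0pt
\item In an \emph{$M$-step} we construct~$M_\delta$. We put $G:=\Sigma:=T_\delta$, and let $\Gamma$ consist of $0$ and the limit ordinals $\gamma<\delta$.
\item In a \emph{$Q$-step} we construct~$Q_\tau$, for $\tau$ other than the root. We put $G:=T\sm V_\tau$ and $\Sigma:=\{\,t\mid t<\tau\,\}$, and let $\Gamma$ consist of $0$ and the limit ordinals $\gamma\le h(\tau)$.
\end{itemize}
Our task is to define a matroid on~$G$; in a $Q$-step we then add $V_\tau$ as a set of loops. We fix one step until the end of Section~\ref{step}. Both $\Sigma$ and $\Gamma$ are countable. If $\Gamma$ has no largest element, we are in an $M$-step and $\Gamma$ is cofinal in~$\delta$.

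The earlier matroids bound the closure operator we seek from below and from above. Call the circuits of $M_\gamma$ and the segments $S(s,\gamma)$ \emph{low} if $\gamma\in\Gamma$. For $\gamma\in\Gamma$ let $N_\gamma$ be the matroid on $G$ obtained from $M_\gamma$ by adding coloops, where $M_0$ is empty. For $P\sub G$ let $c(P)$ be the union of the closures of $P$ in all the~$N_\gamma$. Thus $c(P)\sm P$ lies in the countable set $L:=\bigcup_{\gamma\in\Gamma}T_\gamma$. For $t\in\Sigma$ put
$$A_t:=V_t\cap G,\qquad c_t(P):=\cl_t(P)\cap G,\qquad c^+(P):=\bigcap_{u\in\Sigma}c_u(P).$$
We call the sets $A_t$ \emph{cones}. By~(c) we have $c(P)\sub c^+(P)$. We write $r$ for ranks with respect to~$c$, and $r_t,\nu_t$ for ranks and nullities in~$Q_t$. Unless otherwise mentioned, all sets are now subsets of~$G$, and the subscripts of cones and of the operators $c_t$ lie in~$\Sigma$.

A \emph{test} is a triple $(t,u,\gamma)\in\Sigma\times\Sigma\times\Gamma$ with $u\not>t$. Its \emph{test matroid} is the direct sum of
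$$\text{the free matroid on }T_\gamma,\qquad Q_t|(G\sm(A_t\cup T_\gamma))\qquad\text{and}\qquad Q_u|(A_t\sm T_\gamma).$$
A set is \emph{slim} if it has finite nullity in some test matroid. We may always increase the $\gamma$ in such a test. Hence slim sets stay slim when we delete elements, add a finite set, or add some $T_\gamma$ with $\gamma\in\Gamma$. We carry one more statement through the induction:
\begin{itemize}
\item[(g)] No set that is slim in the step for $M_\delta$ spans a segment $S(s,\delta)$ in~$M_\delta$.
\end{itemize}

\section{Basic properties}\label{basics}

If $h(s),h(t)<\gamma$ and $Q_t$ has been defined, then $S(s,\gamma)$ spans $V_{s\wedge t}$ in~$Q_t$. This is trivial if $t\le s$. Otherwise it follows from~(e), since $S(s,\gamma)$ meets the $(s\wedge t)$-shell of $t$ on all sufficiently high levels below~$\gamma$. Together with~(b), which suffices on its own in a $Q$-step, this gives
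\begin{equation}\label{cones}
A_{t\wedge u}\sub c_u(A_t),\qquad\text{and}\qquad c_t(P)=c_u(P\cup A_t)\ \text{ if }t\le u.\tag{A}
\end{equation}
Together with~(c) it gives, for low segments with $h(s),h(t)<\gamma\le\gamma'$,
\begin{equation}\label{join}
S(s,\gamma)\cup S(t,\gamma')\ \text{ spans }\ S(s\wedge t,\gamma')\ \text{ in }M_{\gamma'}.\tag{B}
\end{equation}
We shall also need the following remark.
\begin{equation}\label{coloop}
\text{If $J$ is $Q_t$-independent over $P+x$ and $x\in c(P\cup J)$, then $x\in c(P)$.}\tag{C}
\end{equation}
Indeed, since $c_t$-closures contain $c$-closures, no low circuit in $(P+x)\cup J$ meets~$J$.

Call $P$ \emph{clean at~$t$} if $c_t(P)$ contains no cone $A_s$ with $s<t$. By~(d), the $Q_t$-circuits in $P\sm A_t$ are then low, and they all lie in one $T_\gamma$ with $\gamma\in\Gamma$. In particular,
\begin{equation}\label{clean}
P\sub c((P\cap A_t)\cup J)\quad\text{if $P$ is clean at $t$ and $J$ is a $Q_t$-base of $P$.}\tag{D}
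\end{equation}
Given any $P$ and~$u$, let $m_P(u)$ be the least node $m\le u$ with $A_m\sub c_u(P)$. By~\eqref{cones}, the operators $c_m$ and $c_u$ agree on all supersets of~$P$, and $P$ is clean at~$m$. So whenever a set is $Q_u$-independent over~$P$ for some~$u$, we may choose this $u$ so that $P$ is clean at~$u$.

\subsection{Blocks}

\begin{lemma}\label{cclosure}
The operator $c$ satisfies {\rm(CL1--4)}, {\rm(F1)} and~{\rm(F2)}.
\end{lemma}

\begin{proof}
The closures in $N_\gamma$ increase with~$\gamma$. So all these properties other than idempotence are inherited from the~$N_\gamma$. (In~(F2) the set $Y'$ is the same, by~(CL4), for all $\gamma$ such that $P\cup Y$ spans $x$ in~$N_\gamma$.)

For idempotence it suffices to show, given $P$ and $\gamma\in\Gamma$, that $P$ spans all of $c(P)\cap T_\gamma$ in a single~$N_{\gamma'}$. Consider the nodes $s\in T_\gamma$ such that $P$ spans $S(s,\gamma)$ in some~$N_{\gamma'}$. If there are any, then by~\eqref{join} there is a least one,~$s_0$. Let $x\in c(P)\cap T_\gamma$ be an element that $P$ does not span in~$N_\gamma$. It lies on a low circuit in $P+x$ whose closure is a segment $S(s,\gamma')$ with $\gamma'>\gamma$. This $s$ is one of the nodes considered, so $x\in S(s_0,\gamma)$, as desired.
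\end{proof}

Let $F=c(F)$. By~\eqref{join}, two intersecting low segments in $F$ lie in a common low segment in~$F$. So lying in a common such segment is an equivalence relation on their union. We call its classes the \emph{blocks} of~$F$.

\begin{lemma}\label{blocks}
Let $F=c(P)$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item Every block of $F$ is a low segment or a cone, and every low circuit in $F$ lies in a block. If $F$ contains no cone, then $c$ induces a matroid on~$F$.
\item For each $\gamma\in\Gamma$, at most one block meets both $T_\gamma$ and $G\sm T_\gamma$. A block that meets both $A_t$ and $G\sm A_t$ contains~$t$.
\item If $F$ contains no $A_s$ with $s<t$, then $F\cap A_t\sub c(P\cap A_t)\cup T_\gamma$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The block of $x$ is the directed union of the low segments $S(s,\gamma)\sub F$ containing~$x$. It therefore equals $S(s_0,\gamma_0)$, where $s_0$ is the least of these $s$ and $\gamma_0$ is the supremum of these~$\gamma$. Either $\gamma_0\in\Gamma$, or we are in an $M$-step and $\gamma_0=\delta$. Low circuits lie in blocks by~(d). If all blocks are low, then $c$ induces on $F$ the direct sum of a free matroid and of restrictions of matroids $M_\gamma$ to the blocks.

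(ii) The first assertion follows from~\eqref{join}. For the second, a segment $S(s,\gamma)$ that meets $V_t$ but does not lie in it has $s<t$ and $h(t)<\gamma$.

(iii) Every $x\in (F\cap A_t)\sm P$ lies on a low circuit in $P+x$. This lies in $A_t$ or, by~(ii), in the block containing~$t$. In the latter case that block is not contained in~$A_t$, and so is low.
\end{proof}

\subsection{Slim sets and heavy sets}

In our new matroid the closure of a slim set $P$ will be $c(P)$. For the heavy sets, defined below, it will be $c^+(P)$.

\begin{lemma}\label{slim}\
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $P$ is slim, then so is $c(P)$.
\item If $R\sub A_t$ is slim and $J$ is $Q_t$-independent, then $R\cup J$ is slim.
\item A set that is clean at two incomparable nodes is slim.
\item Let $P$ be clean at~$u$, let $J$ be $Q_u$-independent over~$P$, let $Z$ be finite, and put $F:=c(P\cup J\cup Z)$. If $t$ is incomparable with $u$ and $F$ contains no $A_s$ with $s<t$, then $F\cap A_t$ is slim.
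\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that $c(P)\sub P\cup T_\gamma$ for some $\gamma\in\Gamma$. This is clear if $\Gamma$ has a largest element. If not, choose a test $(t,u,\gamma)$ for $P$ with $t,u\in T_\gamma$. If $c(P)\not\sub P\cup T_\gamma$, then by~(d) there is a $\gamma'>\gamma$ in $\Gamma$ such that $P\cap T_{\gamma'}$ spans a segment $S(s,\gamma')$ in~$M_{\gamma'}$. But the same test shows that $P\cap T_{\gamma'}$ is slim in the step for~$M_{\gamma'}$, contrary to~(g).

(ii) Let $(t',u,\gamma)$ be a test for~$R$. If $t'\ge t$, then $J$ is $Q_{t'}$-independent over $A_t$ by~\eqref{cones}, so the same test works for $R\cup J$. Otherwise let $v:=u$ if $t'<t$, and $v:=t'$ if $t'$ is incomparable with~$t$. Then $v\not>t$, and $R\sm T_\gamma$ has finite nullity in~$Q_v$. So $(t,v,\gamma)$ is a test for $R\cup J$.

(iii) If the nodes are $t$ and~$u$, use the test $(t,u,\gamma)$ with $\gamma$ large enough.

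(iv) Let $J_0$ be a $Q_u$-base of~$P$. By~\eqref{clean} we have $F=c(P_1)$ for $P_1:=(P\cap A_u)\cup J_0\cup J\cup Z$. As $J_0\cup J$ is $Q_u$-independent, the test $(t,u,0)$ shows that $P_1\cap A_t$ is slim. Now apply (i) and Lemma~\ref{blocks}\,(iii).
\end{proof}

An \emph{anchor} with \emph{foot}~$s$ is a pair $(\xi,\HH)$ of the following kind. In an $M$-step, $\xi=\delta$ and $\HH=\{A_v,A_w\}$ for incomparable nodes $v,w$ with $v\wedge w=s$. In a $Q$-step, $\xi>h(\tau)$ is a limit ordinal and the only member of $\HH$ is the $s$-shell of~$\tau$. In both cases the members of $\HH$ are subsets of~$A_s$. A set $P$ \emph{holds} this anchor if $P\cap H$ is dense at $\xi$ for every $H\in\HH$.

Call $P$ \emph{heavy} if it holds an anchor or $r(A_t|P)<\infty$ for some~$t$. Note that every cone holds an anchor, and so does every uncountable set.

\begin{lemma}\label{heavy}\
\begin{enumerate}[\rm(i)]\itemsep=0pt
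\item If $P$ holds an anchor with foot~$s$, then $A_s\sub c^+(P)$. No heavy set is slim.
\item If $P'$ is heavy and $r(P'|P)<\infty$, then $P$ is heavy.
\item If $P\cup J$ is heavy and $J$ is $Q_u$-independent over~$P$, then $P$ is heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ hold $(\xi,\HH)$, and let $u\in\Sigma$. If $u\le s$, then $A_s$ consists of loops of~$Q_u$. If not, some $H\in\HH$ lies in the $(s\wedge u)$-shell of~$u$. Then $P\cap H$ spans $A_s$ in~$Q_u$ by~(e), even after we delete a finite set and some $T_\gamma$ with $\gamma\in\Gamma$. Hence $A_s\sub c^+(P)$. In both cases we have also found an $H\in\HH$ such that all the sets $(P\cap H)\sm T_\gamma$ have infinite nullity in~$Q_u$, and in the second case $H$ misses~$A_u$.

Given a test $(t,u,\gamma)$, apply this observation to $u$ if $t\le s$, and to $t$ otherwise. It shows that $P$ has infinite nullity in the test matroid. So $P$ is not slim. In particular no cone is slim, and by Lemma~\ref{slim}\,(i) neither is any $P$ with $r(A_t|P)<\infty$.

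(ii) We may assume that $r(A_t|P)=\infty$ for all~$t$. Then the same is true of~$P'$, so $P'$ holds an anchor $(\xi,\HH)$. Choose a finite set $Z$ with $P'\sub F:=c(P\cup Z)$. All blocks of $F$ are low. Let $H\in\HH$; we show that $P\cap H$ is dense at~$\xi$. This is clear if $O:=(F\cap H)\sm(P\cup Z)$ lies in some $T_\gamma$ with $\gamma\in\Gamma$.

If it does not, then we are in an $M$-step with $\Gamma$ cofinal in~$\delta$. For every $\gamma\in\Gamma$, infinitely many blocks meet $O\sm T_\gamma$. By Lemma~\ref{blocks}\,(ii), one of them lies in $H\sm T_\gamma$. Since it meets $O$ and low circuits are infinite, it contains infinitely many elements of~$P$. So $P\cap H$ is dense at~$\delta$.

(iii) If $P\cup J$ holds an anchor with foot~$s$, then so does $P\cup(J-j)$ for every $j\in J$. By~(i) this implies $j\notin A_s$. Hence $P$ holds the anchor.

Otherwise $F:=c(P\cup J\cup Z)$ contains a cone~$A_t$, for some finite~$Z$. Choose $t$ minimal, and assume as we may that $P$ is clean at~$u$. As $A_t$ is not slim, $t$ and $u$ are comparable by Lemma~\ref{slim}\,(iv). Let $v$ be the larger of them, and choose a finite $Z'\sub A_v$ with $A_v\sub c(P\cup J\cup Z')$. Since $J$ is $Q_u$-independent over $P\cup A_v$, we obtain $A_v\sub c(P\cup Z')$ from~\eqref{coloop}.
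\end{proof}

\begin{lemma}\label{upper}\
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $A_t\sub c^+(P)$, then $c^+$ agrees with $c_t$ on all supersets of~$P$. If there is such a~$t$ then there is a least one, and $P$ is clean at that node.
\item If $P$ is not slim and $\sup_u r_u(A_t|P)<\infty$ for some~$t$, then $c^+(P)$ contains a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $P'\supe P$ and any $u$ we have $c_u(P')=c_{t\wedge u}(P')\supe c_t(P')$ by~\eqref{cones}. This proves the first assertion. Again by~\eqref{cones}, the nodes $t$ with $A_t\sub c^+(P)$ are therefore closed under meets, which gives the second.

(ii) By Lemma~\ref{slim}\,(iii), the nodes at which $P$ is clean form a chain. It contains all the nodes $m_P(u)$. So if it has a largest element~$m$, then $c^+(P)=c_m(P)\supe A_m$.

If not, it contains nodes $m_P(t)<m_1<m_2<\dots$. Here $m_1\not\le t$, as otherwise $c_{m_1}(P)$ would contain $A_{m_P(t)}$. Hence $t\wedge m_j\le m_1$, and so $A_t$ spans $A_{m_1}$ in~$Q_{m_j}$, for every~$j$. But
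$$c_{m_j}(P)\subsetneq c_{m_{j-1}}(P)\subsetneq\dots\subsetneq c_{m_1}(P)=c_{m_j}(P\cup A_{m_1})$$
is a chain of $c_{m_j}$-closed sets. Thus $r_{m_j}(A_t|P)\ge j-1$ for all~$j$, a contradiction.
\end{proof}

\subsection{Surplus}

Let $P\sub c(P')$, where $P'$ is not heavy. Then $c$ induces a matroid on $c(P')$. Choose a $c$-base $Y$ of $c(P')$ over~$P$, and define the \emph{surplus} of $P'$ over $P$ at $t$ as
$$\Delta_t(P'|P):=\nu_t(Y|P).$$

\begin{lemma}\label{welldefined}
The surplus does not depend on the choice of~$Y$.
\end{lemma}

\begin{proof}
We may assume that $P=c(P)$. Let $S$ be the union of the blocks of $F:=c(P')$. We first find a union $S_0$ of blocks such that $S\sub c_t(S_0)$ and $S_0\sub T_\gamma$ for some $\gamma\in\Gamma$. If $\Gamma$ has a largest element, take $S_0:=S$. If not, pick $\gamma_0\in\Gamma$ above~$h(t)$. By Lemma~\ref{blocks}\,(ii), the blocks meeting $T_{\gamma_0}$ all lie in one~$T_\gamma$; put them in~$S_0$. Every other block lies in $A_t$ or in an $s$-shell of~$t$, and in the latter case it spans $V_s$ in $Q_t$ by~(e). If this case occurs, add to $S_0$ one such block with $s$ least.

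By~(F3),
$$\nu_t(Y|P)=\nu_t(Y\cap S_0|P)+|Y\cap(S\sm S_0)|+\nu_t(Y\sm S|P\cup S).$$
The second term equals $r(S\sm S_0|P)$, and $Y\sm S=F\sm(S\cup P)$. So only the first term could depend on~$Y$.

Now $Y_0:=Y\cap S_0$ is a base of $S_0$ over $P_0:=P\cap S_0$ in~$M_\gamma$. Let $Y_1\sub Y_0$ be a $Q_t$-base of $S_0$ over~$P_0$. Then $\nu_t(Y_0|P)=\nu_t(Y_1|P)+\nu_t(Y_0|P_0)$. The first summand is independent of our choices by (F4) in~$Q_t$. By~(c), the second is the nullity of $Y_0$ over $P_0\cup(V_t\cap T_\gamma)$ in~$M_\gamma$, to which (F4) applies as well.
\end{proof}

\begin{lemma}\label{surplus}
Let $P\sub c(P')$ and $P'\sub c(P'')$, where $P''$ is not heavy.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item $\Delta_t(P''|P)=\Delta_t(P''|P')+\Delta_t(P'|P)$.
\item $\Delta_t(P'|P)\le r(P'|P)$, with equality if $P'\sub c_t(P)$.
\item $\Delta_t(P'|P)\le k<\infty$ if and only if $P'\sub c(P\cup J\cup Z)$ for some $J$ that is $Q_t$-independent over $P$ and some $Z$ with $|Z|\le k$.
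\item Let $t\le u$, and write $d(X):=r_u(A_t|X)$. Then $\Delta_u(P'|P)\le\Delta_t(P'|P)$. If $d(P)<\infty$, then $\Delta_t(P'|P)=\Delta_u(P'|P)+d(P)-d(P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from (F1) and~(F3). Assertion (ii) and the forward implication of (iii) are immediate from the definition. For the backward implication, $P\cup J\cup Z$ is not heavy by Lemma~\ref{heavy}, and $\Delta_t(P\cup J|P)=0$; now use (i) and~(ii).

For~(iv), let $Y$ be as in the definition, and let $Y_1$ be a $Q_u$-base of $Y$ over~$P$. Then $\nu_t(Y|P)=\nu_u(Y|P)+\nu_t(Y_1|P)$. By~\eqref{cones} the last term equals $\nu_u(Y_1|P\cup A_t)$. If $d(P)$ is finite, this is $d(P)-d(P')$ by~(F4).
\end{proof}

\section{Index functions}\label{index}

We have to decide, for every set~$P$, whether its closure is to be $c(P)$ or~$c^+(P)$. We shall do this by the sign of a number which, roughly, counts how many elements $P$ has to spare. An \emph{index function} is a map $\iota\colon 2^G\to\Z\cup\{\pm\infty\}$ with the following properties.
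\begin{itemize}\itemsep=0pt
\item[(X1)] If $P\sub c(P')$, then $\iota(P)\le\iota(P')$.
\item[(X2)] If $x\in c^+(P)\sm c(P)$, then $\iota(P+x)=\iota(P)+1$.
\item[(X3)] If $J$ is $Q_u$-independent over $P$ for some~$u$, then $\iota(P\cup J)=\iota(P)$.
\item[(X4)] Heavy sets have index~$\infty$. If $\iota(P)>-\infty$, then $P$ is not slim and $c^+(P)$ contains a cone.
\end{itemize}
By (X1)--(X3), adding one element to a set raises its index by at most~1. The pointwise supremum of a non-empty family of index functions is again an index function. By Lemmas \ref{heavy} and~\ref{upper}\,(ii), the map $\iota_0$ that sends heavy sets to $\infty$ and all others to $-\infty$ is an index function.

\subsection{The index function of a seed}

A \emph{seed} is a set $B$ that is neither heavy nor slim and for which $c^+(B)$ contains a cone. We now construct an index function that vanishes on a given seed~$B$.

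A \emph{witness} for $B$ is a triple $(t,R,W)$ such that $R\sub A_t\sub c^+(B)$, the set $W$ is not heavy, $B\cup R\sub c(W)$, and $\Delta_t(W|R)<\infty$. It \emph{applies} to a non-heavy set $P$ if $r(R|P)<\infty$. Its \emph{value} at $P$ is then
$$\Delta_t(P\cup R|R)-\Delta_t(P\cup R|P)+\Delta_t(W|B)-\Delta_t(W|R).$$
Here $P\cup R$ is not heavy, by Lemma~\ref{heavy}\,(ii), and the subtracted terms are finite. For non-heavy $P$ let $\iota_B(P)$ be the supremum of the values of the witnesses that apply to~$P$, or $-\infty$ if there are none. For heavy $P$ let $\iota_B(P):=\infty$.

\begin{lemma}\label{seed}
For every seed~$B$, the map $\iota_B$ is an index function with $\iota_B(B)=0$.
\end{lemma}

\begin{proof}
If a witness applies to~$B$, its value at $B$ is~$0$: split the last two terms at $B\cup R$, by Lemma~\ref{surplus}\,(i). And if $t$ is least with $A_t\sub c^+(B)$, then $(t,B\cap A_t,B)$ is such a witness, by Lemma~\ref{upper}\,(i) and~\eqref{clean}. Thus $\iota_B(B)=0$.

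By Lemma~\ref{heavy}, and since $\iota_0$ satisfies~(X4), we need only verify (X1)--(X4) for non-heavy sets. Fix a witness $(t,R,W)$, and write $\omega(P)$ for its value at~$P$. If it applies to $P$ and $P\sub c(P')$, then it applies to~$P'$. Splitting $\Delta_t(P'\cup R|P)$ once at $P'$ and once at $P\cup R$, we obtain
$$\omega(P')=\omega(P)+\Delta_t(P'|P).\eqno(*)$$
This gives~(X1). It also gives~(X2), as the same witnesses apply to $P$ and to $P+x$.

Let us prove~(X4). By Lemma~\ref{surplus}\,(iii) there are a $Q_t$-independent set $J'$ and a finite set $Z'$ with
$$B\cup W\sub c(R\cup J'\cup Z').$$
As $B$ is not slim, neither is~$R$, by Lemma~\ref{slim}\,(i) and~(ii). We claim that $r_u(A_t|R)\le|Z'|$ for all~$u$. If $u\ge t$, then $J'$ is $Q_u$-independent over~$A_t$. Hence $r_u(A_t|R)=r_u(A_t|R\cup J')$ by~(F1), and this is at most $|Z'|$ since $A_t\sub c_u(B)$. Now let $u\not\ge t$. Since $R$ is clean at $t$ and at $m_R(u)$, these nodes are comparable by Lemma~\ref{slim}\,(iii). So $m_R(u)\le t$, and $A_t\sub c_u(R)$. This proves the claim. If the witness applies to~$P$, it follows that $P$ is not slim and that $r_u(A_t|P)\le|Z'|+r(R|P)$ for all~$u$. Lemma~\ref{upper}\,(ii) now gives~(X4).

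It remains to prove~(X3). Let $J$ be $Q_u$-independent over~$P$, where $P$ is clean at~$u$, and suppose our witness applies to $P':=P\cup J$. We have to find a witness whose value at $P$ is at least $\omega(P')$. Choose a finite $Z\sub R$ with $R\sub F:=c(P'\cup Z)$.

If $u\le t$, then $J$ is $Q_t$-independent over $P\cup R$. By~\eqref{coloop}, our witness then applies to~$P$, and $\omega(P)=\omega(P')$ by~$(*)$.

Suppose now that $u\not\le t$. The set $F$ contains no cone, and $F_t:=F\cap A_t$ is not slim since it contains~$R$. So $t<u$, by Lemma~\ref{slim}\,(iv). In view of the previous case, it suffices to find a witness with first entry $u$ whose value at $P'$ is at least $\omega(P')$. Put
$$F_u:=F\cap A_u\qquad\text{and}\qquad W':=F_t\cup J'\cup Z'.$$
By Lemma~\ref{heavy} the set $W'$ is not heavy, and $c(W')$ contains~$W$. By \eqref{clean} and Lemma~\ref{surplus} we have
$$\Delta_u(F_t|F_u)\le\Delta_u(F|P\cap A_u)\le|Z|\quad\text{and}\quad\Delta_u(W'|F_t)\le\Delta_t(W'|F_t)\le|Z'|.$$
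So $(u,F_u,W')$ is a witness, and it applies to~$P'$. For $v\in\{t,u\}$ let
$$a_v:=\Delta_v(F|F_t)-\Delta_v(F|P')+\Delta_v(W'|B)-\Delta_v(W'|F_t).$$
The value of $(u,F_u,W')$ at $P'$ is~$a_u$. To see this, add the finite number $\Delta_u(F|P'\cup F_u)$ to each of its first two surpluses, and cancel $\Delta_u(F_t|F_u)$ between the first and the last. Moreover $\omega(P')=a_t$, because
\begin{gather*}
\Delta_t(F|R)=\Delta_t(F|F_t)+\Delta_t(F_t|R),\qquad \Delta_t(W'|B)=\Delta_t(W'|W)+\Delta_t(W|B),\\
\Delta_t(W'|W)+\Delta_t(W|R)=\Delta_t(W'|F_t)+\Delta_t(F_t|R).
\end{gather*}
Finally, let $d$ be as in Lemma~\ref{surplus}\,(iv). We have $d(B)=d(W')=0$ and $d(F_t)\le d(R)\le|Z'|$. So as we pass from $a_u$ to~$a_t$, the first surplus grows by at most $d(F_t)$, the second does not decrease, the third stays the same, and the fourth grows by exactly $d(F_t)$. Hence $a_t\le a_u$, as desired.
\end{proof}

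Call a witness $(t,R,W)$ for $B$ \emph{basic} if $W=c(B\cup S)$ and $R=W\cap A_t$, where $S$ is a low segment or empty. A seed has only countably many basic witnesses, and they all satisfy $R\sub B\cup L$.

\begin{lemma}\label{basic}
If some witness for $B$ applies to~$P$, then so does a basic one.
\end{lemma}

\begin{proof}
Let $(t,R,W)$ apply to~$P$, with $W=c(W)$ say, and put $W_t:=W\cap A_t$. Let $S$ be the block of $W$ containing~$t$, or $\es$ if there is none. Put $W_0:=c(B\cup S)$ and $R_0:=W_0\cap A_t$, and let $Y$ be a $c$-base of $W_0$ over~$R_0$.

By Lemma~\ref{blocks}\,(ii), a low circuit in $Y\cup W_t$ that meets $Y$ would meet $A_t$ only in $S\cap A_t\sub R_0$. So there is no such circuit, and $Y$ is $c$-independent over~$W_t$. Hence
$$\Delta_t(W_0|R_0)=\nu_t(Y)=\Delta_t(W_t\cup Y|W_t)\le\Delta_t(W|R)<\infty,$$
so $(t,R_0,W_0)$ is a basic witness. It applies to~$P$, because $r(R_0|R)\le r(W_t|R)=\Delta_t(W_t|R)\le\Delta_t(W|R)$.
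\end{proof}

\subsection{A complete index function}\label{complete}

Given an index function~$\iota$, a \emph{jump} is a pair $(K,Y)$ such that $\iota(K)<0\le\iota(K\cup Y)$ and $Y$ is $c^+$-independent over~$K$. Call $\iota$ \emph{complete} if, whenever $I\sub X$ and $\iota(I)<0\le\iota(X)$, either some set between $I$ and $X$ has finite index, or there is a jump $(K,Y)$ with $I\sub K$ and $K\cup Y\sub X$.

The next lemma is the only place where we use~\MA.

\begin{lemma}\label{exists}
There is a complete index function.
\end{lemma}

\begin{proof}
Enumerate the pairs of countable subsets of $G$ as $(I_\alpha,X_\alpha)$, for $\alpha<2^{\aleph_0}$. At stage $\alpha$ choose, if possible, a seed $B$ with $I_\alpha\sub B\sub X_\alpha$ such that $\iota_B(B')=\iota_{B'}(B)=-\infty$ for all seeds $B'$ chosen earlier. Let $\iota$ be the supremum of $\iota_0$ and the functions $\iota_B$ of the chosen seeds. This is an index function, and it vanishes on every chosen seed.

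Suppose that $I\sub X$ violate completeness. Then all sets between them have index~$\pm\infty$, and there is no jump between them. As $I$ is not heavy, it is countable. If $X$ is uncountable it holds an anchor, and we replace it with a countable heavy subset containing~$I$. So $(I,X)=(I_\alpha,X_\alpha)$ for some~$\alpha$, and no seed was chosen at stage~$\alpha$. We shall find one that could have been chosen. Let $\B$ be the set of seeds chosen earlier.

A \emph{trap} is a pair $(t,F)$ with $F=c(B'\cup Z)\cap A_t$, where $B'\in\B$ and $Z\sub X\cup L$ is finite. It \emph{$k$-traps} all subsets of sets $c(F\cup J\cup Z')$ with $J$ independent in $Q_t$ and $|Z'|\le k$. A set is \emph{trapped} if it is $k$-trapped by some trap for some $k\in\N$. By (X1) and~(X3), its index is then at most $|Z|+k<\infty$.

Call a set $U$ between $I$ and $X$ \emph{rich} if it is neither slim nor trapped and $X\sub c^+(U)$. Then $X$ is rich, and whether such a set $U$ is rich depends only on~$c(U)$. A \emph{condition} is a pair $p=(K_p,U_p)$ with $I\sub K_p\sub U_p$ such that $\iota(K_p)=-\infty$ and $U_p$ is rich. A condition $q$ \emph{extends} $p$ if $K_p\sub K_q\sub U_q\sub U_p$. The extension is \emph{finite} if $K_q\sm K_p$ and $U_p\sm U_q$ are finite. We obtain a finite extension of $(K,U)$ by adding finitely many elements of $U$ to~$K$, or by deleting from $U$ an element $y\notin K$ with $y\in c^+(U-y)$.

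Consider the following \emph{requirements} on a condition $(K,U)$. Here $k$ ranges over~$\N$, and $(\xi,H)$ over the pairs such that $X$ holds an anchor $(\xi,\HH)$ with $H\in\HH$.
\begin{enumerate}[(1)]\itemsep=0pt
\item For a given $u\in\Sigma$: $X\sub c_u(K)$.
\item For a given test and~$k$: the nullity of $K$ in the test matroid is at least~$k$.
\item For a given $\gamma\in\Gamma$: the set $U\sm K$ is independent over $K$ in~$N_\gamma$.
\item For given $(\xi,H)$: there is a $\gamma<\xi$ with $e^\xi_\gamma(U\cap H)<\infty$.
\item For given $(\xi,H)$, $\gamma<\xi$ and~$k$: $e^\xi_\gamma(U\cap H)\le-k$.
\item For a given trap and~$k$: this trap does not $k$-trap~$K$.
\item For a given $k$ and a given set~$R$ that is a cone or the second entry of a basic witness for some $B'\in\B$: $r(R|U)\ge k$.
\end{enumerate}
Each requirement is inherited by extensions. As $X$ is countable, there are only countably many of types (1)--(5). Altogether there are fewer than~$2^{\aleph_0}$.

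Given a condition~$p_0$, choose a countable set $\PP\ni p_0$ of extensions of $p_0$ with two properties. It is closed under finite extensions; and if $p\in\PP$ has an extension satisfying a given requirement of type (1)--(5), then it has one in~$\PP$. For each requirement, the conditions in $\PP$ that satisfy it or have no extension in $\PP$ satisfying it form a dense set. By \MA, some filter $\Phi\sub\PP$ meets all these sets. Thus, if every $p\in\Phi$ has an extension in $\PP$ satisfying a requirement, then some $p\in\Phi$ satisfies it. Put
$$K^*:=\bigcup_{p\in\Phi}K_p,$$
and note that $K^*\sub U_p$ for all $p\in\Phi$.

\medskip\noindent
\emph{Claim 1. Each requirement of type {\rm(1)}, {\rm(2)}, {\rm(3)} or {\rm(6)} is satisfied by some $p\in\Phi$. In particular, $K^*$ is rich.}

\smallskip
Let $(K,U)\in\PP$. For~(1), add to $K$ a $Q_u$-base of $U$ over~$K$; by (X3) this keeps its index. For~(2) we may assume that $K$ has finite nullity in the test matroid. As $U$ has infinite nullity there, we can enlarge $K$ inside $U$ to a set whose nullity is finite and at least~$k$. This set is slim, so it has index~$-\infty$. For~(3), replace $U\sm K$ with a base of $U$ over $K$ in~$N_\gamma$; this does not change~$c(U)$.

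For~(6), let $(t,F)$ be the trap. Extending in~$\PP$, we may assume that $X\sub c_t(K)$. If $K$ is $k$-trapped by $(t,F)$, then $r(U|F\cup K)=\infty$, as $U$ is not trapped. Add to $K$ a set $Z_0\sub U$ of size $k+1$ that is $c$-independent over $F\cup K$. If $K\cup Z_0$ were still $k$-trapped by $(t,F)$, Lemma~\ref{surplus} would give
$$k\ge\Delta_t(F\cup K\cup Z_0|F)\ge\Delta_t(F\cup K\cup Z_0|F\cup K)=k+1.$$
This proves Claim~1.

\medskip\noindent
\emph{Claim 2. The set $K^*$ holds no anchor.}

\smallskip
Suppose it holds $(\xi,\HH)$. Then so do $X$ and all $U_p$ with $p\in\Phi$, but no $K_p$ does. As $\Phi$ is directed, there is an $H\in\HH$ such that $K_p\cap H$ is dense at $\xi$ for no $p\in\Phi$. Write $e_\gamma(P):=e^\xi_\gamma(P\cap H)$. Note that if $(K,U)\in\Phi$ and we delete from $U$ some elements of $H\sm K$, keeping its intersection with $H$ dense at~$\xi$, we obtain a condition. Indeed, the new set still holds the anchor, so it is rich by Lemma~\ref{heavy}\,(i) and~(X4).

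We first show that every $(K,U)\in\Phi$ has an extension satisfying~(4). We may assume that $e_\gamma(U)=\infty$ for all $\gamma<\xi$. Choose $\gamma$ with $e_\gamma(K)=-\infty$, and $n_0$ such that
$$|K\cap H\cap(T_{\xi_n}\sm T_\gamma)|\le n\quad\text{for all }n\ge n_0.$$
By Zorn's Lemma there is a maximal set $U'$ between $K$ and $U$ that satisfies the same inequalities. If only finitely many of them were tight for~$U'$, then $U\sm U'$ would lie in some $T_{\gamma'}$ with $\gamma\le\gamma'<\xi$, giving $e_{\gamma'}(U)\le0$. Hence $e_\gamma(U')=0$. So $U'\cap H$ is dense at~$\xi$, and $(K,U')$ is as desired.

Thus $e_\gamma(U_q)<\infty$ for some $q\in\Phi$ and some~$\gamma$. Let $(K,U)\in\Phi$ extend~$q$. Then $e_\gamma(U)$ is finite, so $U\cap H$ meets every $T_{\xi_n}\sm T_\gamma$ finitely. Since $K\cap H$ is not dense at~$\xi$, it follows that $e_\gamma(K)=-\infty$. Hence $(U\sm K)\cap H$ has infinitely many elements in $T_\xi\sm T_\gamma$. Deleting one of them lowers $e_\gamma(U)$ by~1, so for every $k$ some finite extension of $(K,U)$ satisfies~(5). Therefore $e_\gamma(K^*)=-\infty$, a contradiction. This proves Claim~2.

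\medskip
We apply this construction twice. First let $p_0:=(I,X)$. Choose a sequence $p_0,p_1,\dots$ of successive extensions in $\Phi$ such that every member of $\Phi$ is extended by some~$p_m$. Let $Y_m$ be a $c$-base of $K_{p_{m+1}}$ over~$K_{p_m}$, which exists as $K_{p_{m+1}}$ is not heavy. Put $Y:=\bigcup_m Y_m$. Then $c(I\cup Y)=c(K^*)$, so $I\cup Y$ is rich. For every $\gamma\in\Gamma$, some $p_m$ satisfies~(3). By (F1) this implies that $Y$ is independent over $I$ in~$N_\gamma$. So $Y$ is $c$-independent over~$I$.

Now start again with $p_0:=(I,I\cup Y)$, and let $B$ be the resulting set~$K^*$. This time, $U\sm K$ is $c$-independent over $K$ for every $(K,U)\in\PP$.

Let us show that every $p\in\PP$ has a finite extension satisfying a given requirement of type~(7). If not, choose a finite extension $(K,U)$ of $p$ with $r(R|U)$ as large as possible. Let $Z$ be a $c$-base of $R$ over~$U$; this is a finite set. Put
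$$Y':=\{\,y\in U\sm K\mid R\not\sub c((U-y)\cup Z)\,\}.$$
For $y\in Y'$ we have $r(R|U-y)>|Z|$, so $(K,U-y)$ is not a condition. Hence $y\notin c^+(U-y)$, and $Y'$ is $c^+$-independent over~$K$. By (F1) and~(F2) we have $R\sub c(K\cup Y'\cup Z)$. But $\iota(R)>-\infty$, since $R$ is heavy or its own witness applies to it. So $K\cup Y'$ has index greater than~$-\infty$, and hence index~$\infty$. Thus $(K,Y')$ is a jump between $I$ and~$X$, a contradiction.

It follows that $r(R|B)=\infty$ for all $R$ as in~(7). Together with Claims 1 and~2 this shows that $B$ is a seed; note that $c^+(B)=c^+(X)$ contains a cone by~(X4). Let $B'\in\B$. By Lemma~\ref{basic} we have $\iota_{B'}(B)=-\infty$. If $\iota_B(B')>-\infty$, then some basic witness $(t,R,W)$ for $B$ applies to~$B'$. Then $R\sub c(B'\cup Z)$ for a finite set $Z\sub R\sub X\cup L$. By Lemma~\ref{surplus}\,(iii), $B$~is then trapped by $(t,\,c(B'\cup Z)\cap A_t)$, contrary to Claim~1. So $B$ could have been chosen at stage~$\alpha$.
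\end{proof}

\section{Completing the induction}\label{step}

Fix a complete index function~$\iota$. For $P\sub G$ define
$$\sigma(P):=\begin{cases}c^+(P)&\text{if }\iota(P)\ge0,\\ c(P)&\text{if }\iota(P)<0.\end{cases}$$

\begin{lemma}\label{matroid}
The operator $\sigma$ is the closure operator of a matroid on~$G$.
\end{lemma}

\begin{proof}
Axioms (CL1--3) follow from~(X1), as they hold for $c$ and~$c^+$. By (X4) and Lemma~\ref{upper}\,(i), if $\iota(P)\ge0$ then $\sigma$ agrees with some $c_t$ on all supersets of~$P$.

For~(CL4), let $y\in\sigma(P+x)\sm\sigma(P)$. If $\iota(P)\ge0$ or $\iota(P+x)<0$, we use (CL4) for $c_t$ or for~$c$. In the remaining case, (X1) and (X3) give $x\in c^+(P)\sm c(P)$. So $\iota(P)=-1$ and $y\in c^+(P)\sm c(P)$. Hence $\iota(P+y)=0$ by~(X2), and $x\in\sigma(P+y)$.

In the rest of this proof, `independent' without a prefix refers to~$\sigma$. We claim:
$$\text{if $K$ is independent and $J$ is $Q_u$-independent over $K$, then $K\cup J$ is independent.}\eqno(\dagger)$$
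Clearly $J$ is independent over~$K$. Let $x\in K$ and $P:=K-x$. By~(X3), $\iota(P\cup J)=\iota(P)$. If this is negative, then $x\notin\sigma(P\cup J)$ by~\eqref{coloop}. If not, then $\sigma$ agrees with some $c_t$ on all supersets of~$P$, and $x\notin\sigma(P\cup J)$ by (F1) in~$Q_t$. This proves~$(\dagger)$.

To prove~(M), let $I\sub X$ with $I$ independent. It suffices to find an independent set between $I$ and $X$ that spans~$X$. If $\iota(X)<0$, this exists by Lemma~\ref{blocks}\,(i). So let $\iota(X)\ge0$.

It is now enough to find an independent set $P$ between $I$ and $X$ with $\iota(P)>-\infty$. Indeed, $c^+$ then agrees with some $c_t$ on all supersets of~$P$. By $(\dagger)$ we may add to $P$ a $Q_t$-base of $X$ over~$P$, so that $X\sub c^+(P)$. As long as $X\not\sub\sigma(P)$, we then add an element of $X\sm\sigma(P)$. This keeps $P$ independent by~(CL4) and raises its index by~1, so the process ends.

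If $\iota(I)>-\infty$ we take $P:=I$. If not, we use completeness. Suppose first that some set between $I$ and $X$ has finite index. It is not heavy, so we may take it to be $I\cup Y$ with $Y$ $c$-independent over~$I$. As long as its index is non-negative and some $y\in Y$ lies in $c^+(I\cup(Y-y))$, delete such a~$y$; by (X2) this lowers the index by~1. We end with a jump, or with a $c$-independent set of finite negative index. Such a set is independent, and we take it as~$P$.

We may thus assume that there is a jump $(K,Y)$ with $I\sub K$ and $P:=K\cup Y\sub X$. Replacing $K\sm I$ with a $c$-base of $K$ over~$I$, we make $K$ and hence $P$ $c$-independent. We show that $P$ is independent. The elements $y\in Y$ satisfy $y\notin c^+(P-y)$ by assumption.

By~(X3), deleting finitely many elements of $Y$ from $P$ does not change its index. For $y\in Y$ let $t_y$ be the least node with $A_{t_y}\sub c^+(P-y)$. By Lemma~\ref{upper}\,(i), the set $P-y$ is clean at~$t_y$, and $y\notin c_{t_y}(P-y)$. If the nodes $t_y$ had a common upper bound $v\in\Sigma$, then $Y$ would be $Q_v$-independent over~$K$, and $\iota(P)=\iota(K)<0$. So they have none. Therefore no $x\in G$ lies in all the~$A_{t_y}$, since $x$ (in an $M$-step) or $x\wedge\tau$ (in a $Q$-step) would be such a bound.

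Given $x\in K$, choose $y$ with $x\notin A_t$ for $t:=t_y$. As $P-y$ is clean at $t$ and contains no low circuit, $(P-y)\sm A_t$ is $Q_t$-independent. Hence so is $P\sm A_t$, and $x\notin c_t(P-x)\supe\sigma(P-x)$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
In an $M$-step let $M_\delta$ be the matroid of Lemma~\ref{matroid}. In a $Q$-step let $Q_\tau$ be obtained from it by adding $V_\tau$ as a set of loops. We check the new instances of (a)--(g).

By~(X4), $\sigma$ agrees with $c$ on slim sets, and in particular on the subsets of every $T_\gamma$ with $\gamma\in\Gamma$. This gives (a) in an $M$-step, and it gives (c) and $\cl_\tau(\es)=V_\tau$ in a $Q$-step. It also gives~(g), by Lemma~\ref{slim}\,(i) and since cones are not slim.

As cones are heavy, Lemma~\ref{upper}\,(i) yields $\sigma(P\cup A_t)=c_t(P)$. This is (c) in an $M$-step, and the rest of (b) in a $Q$-step. Statements (e) and (f) follow from (X4) and Lemma~\ref{heavy}\,(i).

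For~(d), let $C$ be a circuit with respect to~$\sigma$. Low circuits are still circuits, with the same closure as before, so we may assume that $C$ is $c$-independent. Then $\iota(C-x)\ge0$ for all $x\in C$. Hence $C$ is not slim, and thus infinite. Let $t$ be least with $A_t\sub c^+(C)$. As $C$ is clean at~$t$, the set $C\sm A_t$ is $Q_t$-independent. But $x\in c_t(C-x)$ for all $x\in C$. So $C\sub A_t$, and $\sigma(C)=c_t(C)=A_t$, as required.
\end{proof}

\section{The non-matroid}\label{nonmatroid}

We now prove Theorem~\ref{main}. Take the matroids of Theorem~\ref{family}, and let $E:=T$. Let $\C$ consist of the circuits of all the~$M_\delta$, and $\D$ of the cocircuits of all the~$Q_t$. For $P\sub T$ put
$$\cl(P):=\bigcup_\delta\cl^\delta(P\cap T_\delta).$$
By~(a), $\cl$ agrees with $\cl^\delta$ on the subsets of~$T_\delta$.

An uncountable set has uncountably many elements in $V_t$ or in one shell of~$t$, so by (b) and~(e) it is dependent in~$Q_t$. The circuits of $Q_t$ are therefore countable, and (c) gives
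\begin{equation}\label{global}
\cl_t(P)=\cl(P\cup V_t)\quad\text{for all }P\sub T.\tag{E}
\end{equation}

\begin{lemma}\label{stem}
For every uncountable $P\sub T$ there is a node $s$ such that $P\sm V_s$ is countable and $\cl$ agrees with $\cl_s$ on all sets that contain all but finitely many elements of~$P$.
\end{lemma}

\begin{proof}
The nodes $s$ for which $P\sm V_s$ is countable form a down-closed chain, which is countable. So all but countably many elements of $P$ lie above this entire chain. If its order type were a limit ordinal~$\lambda$, these elements would all extend the same node of height~$\lambda$, which would then belong to the chain. Hence the chain has a largest element~$s$.

As $s$ has only countably many immediate successors, there are two of them, $v$ and~$w$, for which $P\cap V_v$ and $P\cap V_w$ are uncountable. Both these sets are dense at $\delta$ for unboundedly many~$\delta$. If $P\sm P'$ is finite, then by~(f) the set $P'\cap T_\delta$ spans $S(s,\delta)$ in $M_\delta$ for all these~$\delta$. So $\cl(P')=\cl(P'\cup V_s)=\cl_s(P')$.
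\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assertion~(ii) is clear.

(iii) Let $P$ be uncountable, and let $s$ be as in Lemma~\ref{stem}. Every $x\in P\cap V_s$ lies in $\cl(P-x)$, so $P$ contains a member of~$\C$. Now let $P$ be a countable set containing no member of~$\C$. It lies in some~$T_\delta$, and $\cl(P)\sub T_\delta$ by~(a). So for any $x\notin T_\delta$ the set $P+x$ contains no member of $\C$ either.

(i) Axioms (C1), (C1$^*$) and (C2) are clear. If $D$ is a cocircuit of~$Q_t$, then $V_t\sub T\sm D$. By~\eqref{global}, the set $T\sm D$ is therefore maximal among the sets whose $\cl$-closure is not~$T$. This gives~(C2$^*$).

Let $e\notin P$. By definition, $e\in\cl(P)$ if and only if $e\in C\sub P+e$ for some $C\in\C$. We claim that $e\notin\cl(P)$ if and only if $e\in D\sub T\sm P$ for some $D\in\D$. The latter means that $e\notin\cl_t(P)$ for some~$t$, which implies the former by~\eqref{global}. The converse holds by Lemma~\ref{stem} if $P$ is uncountable. If $P+e\sub T_\delta$, it holds by~(c) for any $t$ of height at least~$\delta$. These two equivalences imply (O1) and~(O2).

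For~(O3), let $e\in C\in\C$ and $X\sub T$, and put $P:=X-e$. By the first equivalence, we need a minimal set $Y\sub C\sm(X+e)$ with $e\in\cl(P\cup Y)$. On the sets between $P$ and $P\cup C$, the operator $\cl$ is that of a matroid: of some $M_\delta$ if $P$ is countable, and of some $Q_s$ if not. So $Y$ exists by~(F2), applied to a base of $C\sm(X+e)$ over~$P$.

For~(O3$^*$), let $e\in D\in\D$ and $X\sub T$. Put $U:=T\sm(X+e)$ and $I:=U\sm D$, so that $e\notin\cl(I)$. By the second equivalence, we need a maximal set $H$ between $I$ and $U$ with $e\notin\cl(H)$.

Suppose first that $U$ is countable or $I$ is uncountable. Then $\cl$ is the closure operator of a matroid on the sets between $I$ and $U+e$. We choose a base $J$ of $U$ over $I+e$ in this matroid, and take $H:=U\cap\cl(I\cup J)$.

In the remaining case, $U$ is uncountable and $I+e\sub T_\delta$ for some~$\delta$. As the levels of $T$ are countable, there is a node $t$ of height $\delta$ such that $U\cap V_t$ is uncountable. By~(c) we have $e\notin\cl_t(I)$. So by~\eqref{global}, the uncountable set $I\cup(U\cap V_t)$ does not span~$e$. We replace $I$ with this set and apply the previous case.
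\end{proof}

Note that every countable minor of our example is a matroid. That is, for disjoint sets $P$ and $Y$ with $Y$ countable, $Z\mapsto\cl(P\cup Z)\cap Y$ is the closure operator of a matroid on~$Y$, a minor of some $M_\delta$ or~$Q_s$. So (M) cannot be tested on countable minors, even in the presence of the orthogonality axioms.

Finally, the example is not tame. If $t$ has height~1, then by~(e) every cocircuit of $Q_t$ contains all but countably many elements of $T\sm V_t$. It therefore contains a member of~$\C$, which is infinite by~(d). Whether the orthogonality axioms characterize the uncountable tame matroids is still open.

\end{document}
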